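\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.2in,9in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}

\title{A non-perverse Soergel bimodule from two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Libedinsky and Williamson showed, with the help of a computer, that in characteristic $2$ some indecomposable Soergel bimodule for $S_{15}$ has a non-zero endomorphism of negative degree. Equivalently, some parity sheaf on the flag variety of $\GL_{15}$ is not perverse. We give a short proof by hand, which works already for $S_{14}$. The prime $2$ appears because a line meets a quadric surface in two points.
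\end{abstract}

\maketitle

\section{Introduction}

With coefficients of characteristic zero, the indecomposable parity sheaves \cite{JMW} on a flag variety are the intersection cohomology complexes of Schubert varieties. In characteristic $p$ their stalks, which are recorded by $p$-Kazhdan--Lusztig polynomials, can be larger. They can even be so large that the sheaf is no longer perverse. When this happens, the corresponding indecomposable Soergel bimodule acquires an endomorphism of negative degree.

In type $A$ such examples have been hard to find. The first is due to Libedinsky and Williamson \cite{LW}, for $\GL_{15}$ and $p=2$. They take a reduced expression of length $78$, evaluate the twelve entries of an intersection form, and control the other strata by a computer search through $2^{23}$ subexpressions. McNamara \cite{McN} then found examples for every prime, arbitrarily far from being perverse, without using a computer. His proof compares ranks of intersection forms over $\mathbb{Q}$ and $\mathbb{F}_p$, lifts decompositions to $\mathbb{Z}_p$, and uses the classification of equivariant parity sheaves on a slice to exclude intermediate supports. For $p=2$ his examples begin at $\GL_{20}$. Recently Baine and Tubbenhauer \cite{BT} deduced from these two papers that almost all indecomposable parity sheaves are non-perverse as the rank grows. The smallest group they record for $p=2$ is still $\GL_{15}$.

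The purpose of this note is to give a simple proof of the following.

\begin{thm}\label{main}
Let $\Bbbk$ be a field of characteristic $2$ and let $n\ge 14$. There is a $w\in S_n$ such that the indecomposable parity sheaf $\EC_w$ on $\GL_n(\CM)/B$ with coefficients in $\Bbbk$ is not perverse, and the indecomposable Soergel bimodule $B_w$ has a non-zero endomorphism of negative degree.
\end{thm}

As observed in \cite{LW}, the Schubert variety of such a $w$ has no semi-small even resolution, because $\EC_w$ would then be a summand of a perverse sheaf. By \cite{McN} the word ``even'' may be dropped.

We keep the plan of \cite{LW}: one intersection form vanishes modulo $2$, and a degree bound holds on the remaining strata of a slice. Our base point and the shape of our Bott--Samelson variety come from Williamson's work on torsion \cite{W1,W2}. We compute the intersection form of a smooth fibre by an Euler class, as in \cite{W2,McN}. What is new is the choice of fibre, a space of configurations in $\PM^3$ which we obtained by reading the Demazure operator formula of \cite{LW} geometrically and discarding one of its eleven linear factors. For this choice the Euler class is represented by the intersection of two quadrics, and the computer search is replaced by a table with five entries. No comparison with characteristic zero is needed.

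\section{Parity sheaves and a slice}

\subsection{Parity sheaves and Soergel bimodules}\label{sec:parity}
Varieties and their dimensions are complex. Sheaves and cohomology have coefficients in $\Bbbk$, and all functors are derived. Let $B\subset \GL_n(\CM)$ be the group of upper triangular matrices. Complexes on (partial) flag varieties are taken to be $B$-equivariant. We use two basic facts from \cite[\S 2.2 and \S 4.1]{JMW}.
\begin{enumerate}
\item[(a)] Every parity complex on $\GL_n/B$ is a direct sum of shifts of the indecomposable self-dual parity sheaves $\EC_w$, for $w\in S_n$.
\item[(b)] Direct and inverse images along the projections between partial flag varieties preserve parity complexes.
\end{enumerate}

As in \cite{LW}, Soergel bimodules are the objects of the diagrammatic category of \cite{EW} attached to $S_n$ and $\Bbbk[x_1,\dots,x_n]$. By \cite[Part 3]{RW} this category is equivalent to that of parity complexes on $\GL_n/B$, with $B_w$ corresponding to $\EC_w$. Soergel's hom formula \cite[\S 6]{EW} then says that the graded endomorphism ring of $B_w$ is free over $\Bbbk[x_1,\dots,x_n]$ of graded rank
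\[
\sum_{z\in S_n}\beta_{z,w}^2,\qquad\text{where}\qquad
\beta_{z,w}:=\sum_j \dim H^{-\ell(z)-j}\big((\EC_w)_z\big)\,v^j .
\]
If the self-dual complex $\EC_w$ is not perverse, then some $\beta_{z,w}$ contains a negative power of $v$, and so $B_w$ has a non-zero endomorphism of negative degree. Moreover, for $n\ge14$ the flag variety of $\GL_{14}$ is a Schubert variety for $\GL_n$, with the same cells and the same sheaves $\EC_w$. It is therefore enough to find a non-perverse $\EC_w$ on $X:=\GL_{14}/B$.

\subsection{The slice}\label{sec:slice}
Let $e_1,\dots,e_{14}$ be the standard basis of $\CM^{14}$ and write
\[
\CM^{14}=V\oplus U_1\oplus\dots\oplus U_5,\qquad
V:=\langle e_1,\dots,e_4\rangle,\qquad U_i:=\langle e_{2i+3},e_{2i+4}\rangle .
\]
Let $Y:=\Hom(V,U_1\oplus\dots\oplus U_5)$, with elements $A=(A_1,\dots,A_5)$. We embed $Y$ in $X$ by sending $A$ to the flag of the ordered basis
\begin{equation}\label{eq:flag}
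e_4+Ae_4,\ \dots,\ e_1+Ae_1,\ e_{14},\ e_{13},\ \dots,\ e_5 .
\end{equation}
This identifies $Y$ with the opposite Schubert cell through the longest element of $S_4\times S_{10}$. The Lie algebras of $B$ and of the opposite Borel subgroup span $\mathfrak{gl}_{14}$, so the action map $B\times Y\to X$ is smooth. The inverse image of an equivariant complex $\PC$ under this map is $\Bbbk_B\boxtimes\PC|_Y$. Since smooth inverse image preserves and detects perversity up to shift, we obtain a third standard fact.
\begin{enumerate}
\item[(c)] The restriction to $Y$ of a $B$-equivariant perverse sheaf on $X$ is a shift of a perverse sheaf.
\end{enumerate}

\section{Existence of a non-perverse parity sheaf for $\GL_{14}$}

\subsection{Plan of the proof}
We will construct a smooth connected projective variety $F$ of dimension $11$, and a subbundle $N\subset F\times Y$ of rank $10$. Thus $N$ is smooth of dimension $21$, the projection $\pi:N\to Y$ is proper, and $\pi^{-1}(0)$ is the zero section $F$. Writing $N^\circ:=N\setminus F$, we will check that
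\begin{gather}
\text{the Euler class $e(N)\in H^{20}(F)$ annihilates $H^2(F)$;}\label{euler}\\
\dim\,(N^\circ\times_Y N^\circ)\le 21;\label{semismall}\\
\text{$\pi_*\Bbbk_N$ is the restriction to $Y$ of a parity complex on $X$.}\label{parity}
\end{gather}

\begin{lem}\label{criterion}
These three properties imply that some $\EC_w$ on $X$ is not perverse.
\end{lem}

\begin{proof}
Assume that every $\EC_w$ is perverse, and put $\KC:=\pi_*\Bbbk_N[21]$. By \eqref{parity}, (a) and (c) we can write $\KC\cong\bigoplus_d\PC_d[d]$ with each $\PC_d$ perverse. Condition \eqref{semismall} says that $\pi$ is semi-small over $Y\setminus\{0\}$, so $\KC$ is perverse there. Hence
\[
\KC\cong\PC_0\oplus\SC\qquad\text{with $\SC$ supported at $0$.}
\]
Let $\iota$ be the inclusion of $0$ in $Y$. A perverse sheaf has no stalks in positive degree, and $\iota^!\SC\to\iota^*\SC$ is an isomorphism. It follows that the natural map $H^1(\iota^!\KC)\to H^1(\iota^*\KC)$ is surjective.

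By base change this map is the restriction $H^{22}(N,N^\circ)\to H^{22}(F)$. The Thom isomorphism identifies it with multiplication by $e(N)$ from $H^2(F)$ to $H^{22}(F)\cong\Bbbk$. This is zero by \eqref{euler}, a contradiction.
\end{proof}

\subsection{The variety $F$ and the bundle $N$}
We use projective language: \emph{points}, \emph{lines} and \emph{planes} are vector subspaces of dimension $1$, $2$ and $3$. Fix the line $M_0:=\langle e_1,e_2\rangle$. A \emph{configuration} consists of a point $P$, two lines $L_1,L_2$ and six planes $\Pi_0,\dots,\Pi_5$ (coincidences are allowed) such that
\[
P\subset L_1\subset \Pi_0\cap\Pi_1\cap\Pi_2,\qquad
P\subset L_2\subset \Pi_3\cap\Pi_4\cap\Pi_5,\qquad
M_0\subset\Pi_0 .
\]
Let $F$ be the variety of configurations in $\PM(V)=\PM^3$. Choosing the subspaces in the order $\Pi_0$, $L_1$, $\Pi_1$, $\Pi_2$, $P$, $L_2$, $\Pi_3$, $\Pi_4$, $\Pi_5$ exhibits $F$ as a tower of projective bundles, of dimension
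\[
1+2+1+1+1+2+1+1+1=11 .
\]
In particular, $H^2(F)$ is spanned by the first Chern classes of the tautological bundles $P$, $L_j$ and $\Pi_i$. Define $N\subset F\times Y$ by the conditions $A_i(\Pi_i)=0$ for $1\le i\le 5$. In other words, $N$ is the rank $10$ bundle
\[
N=\bigoplus_{i=1}^5\Hom(V/\Pi_i,U_i).
\]

\subsection{Proof of (\ref{euler})}
The dual bundle $N^*=\bigoplus\Hom(U_i,V/\Pi_i)$ is generated by the sections coming from linear maps $U_i\to V$. Take general maps, with images the lines $M_1,\dots,M_5$. The resulting section is transverse to zero, so $e(N)=e(N^*)$ is Poincar\'e dual to the smooth curve
\[
C:=\{M_i\subset\Pi_i\text{ for all }i\}\subset F .
\]
We must show that each tautological bundle has even degree on $C$.

Recall that the lines meeting three pairwise skew lines in $\PM^3$ form one ruling of a smooth quadric, and that every smooth quadric arises in this way. Let $R_1\cong\PM^1$ and $Q_1$ be the ruling and the quadric given by $M_0,M_1,M_2$, and let $R_2$ and $Q_2$ be those given by $M_3,M_4,M_5$. As our choices are general, $Q_1$ and $Q_2$ meet transversally.

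At a point of $C$ the line $L_j$ is coplanar with each of its three lines $M_i$. So $L_j\in R_j$, and its three planes are $\Pi_i=L_j+M_i$. Every point of $Q_j$ lies on exactly one line of $R_j$. Hence $P$ identifies $C$ with the quartic curve $Q_1\cap Q_2$, and the bundle $P$ has degree $-4$. Each of the other tautological bundles on $C$ is pulled back along one of the maps $L_j:C\to R_j$. These maps have degree $2$, because a general line of $R_j$ meets the other quadric in two points. This proves \eqref{euler}.

\subsection{Proof of (\ref{semismall})}
A point of $N^\circ\times_YN^\circ$ consists of two configurations $(P,L_j,\Pi_i)$ and $(P',L'_j,\Pi'_i)$ in $F$, together with an $A\neq0$ such that $A_i(\Pi_i+\Pi_i')=0$ for $1\le i\le5$. Let $D$ be the variety of the same data in which the line $M_0$ (common to both configurations) is also allowed to vary. The group $\GL(V)$ acts on $D$, and acts transitively on the $4$-dimensional variety of lines $M_0$. So \eqref{semismall} is equivalent to $\dim D\le25$.

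Put $A_0:=M_0$. All six indices now behave alike. If $\Pi_i=\Pi_i'$, then $A_i$ moves in a family of dimension $2$. If $\Pi_i\ne\Pi_i'$, then $A_i$ is determined: it is $\Pi_0\cap\Pi_0'$ for $i=0$, and zero for $i>0$.

Fix $P$ and $P'$. The remaining data fall into two \emph{halves}, each made up of a pair $(L,L')=(L_j,L_j')$ and three triples $(\Pi_i,\Pi_i',A_i)$. Given $(L,L')$, the triples with $\Pi_i\neq\Pi_i'$ form a family of dimension $2$. Those with $\Pi_i=\Pi_i'$ form a family of dimension $3$ if $L=L'$, and of dimension $2$ if $L\cap L'$ is a point; there are none if $L$ and $L'$ are skew. Adding the parameters of $(L,L')$ to those of the three triples gives the dimension of one half:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & L=L' & L\cap L'\text{ a point} & L,L'\text{ skew}\\ \hline
P=P' & 2+9=11 & 4+6=10 & \text{impossible}\\
P\ne P' & 0+9=9 & 3+6=9 & 4+6=10
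\end{array}
\]
Thus the part of $D$ where $P=P'$ has dimension at most $3+11+11=25$. The two halves cannot both be skew, since this would force $A=0$. So the part where $P\ne P'$ has dimension at most $6+9+10=25$. This proves \eqref{semismall}.

\subsection{Proof of (\ref{parity})}
We show that $N$ is the part of a generalised Bott--Samelson variety lying over $Y$. For $0\le j\le5$ put $W_{0j}:=V\oplus U_1\oplus\dots\oplus U_j$. Let $Z$ be the projective $B$-variety of the following data in $\CM^{14}$:
\begin{itemize}
\item subspaces $W_{ij}$ of dimension $4+2(j-i)$ for $1\le i\le j\le5$, such that $W_{ij}\subset W_{i-1,j}$ and (if $j>i$) $W_{i,j-1}\subset W_{ij}$;
\item a configuration such that $\Pi_0\subset W_{00}$ and $\Pi_i\subset W_{i-1,i-1}\cap W_{ii}$ for $1\le i\le 5$;
\item a complete flag refining $W_{55}\subset W_{45}\subset\dots\subset W_{15}$.
\end{itemize}
Let $f:Z\to X$ be the map which records the complete flag. By proper base change, \eqref{parity} follows from the next two lemmas.

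\begin{lem}
The complex $f_*\Bbbk_Z$ is parity.
\end{lem}

\begin{proof}
View a proper $B$-equivariant map $g$ to a partial flag variety as a family of partial flags. We may \emph{forget} a member of the flag, which composes $g$ with a projection. We may also \emph{insert} a member of a missing dimension in all possible ways, which replaces $g$ by its base change along a projection. By (b) and proper base change, both operations preserve the property that $g_*\Bbbk$ is parity. To \emph{replace} a member means to forget it and then insert one of the same dimension. For a flag containing $\Pi_i\subset W_{i-1,i-1}\subset\dots\subset W_{i-1,5}$, \emph{sweep $i$} consists in replacing $W_{i-1,j-1}$ by $W_{ij}$ for $j=i,\dots,5$ in turn.

Start with the single $B$-fixed flag $M_0\subset W_{00}\subset\dots\subset W_{05}$, whose skyscraper sheaf is parity, and proceed as follows.
\begin{enumerate}
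\item Insert $\Pi_0$, and replace $M_0$ by $L_1$.
\item For $i=1,2$: replace $\Pi_{i-1}$ by $\Pi_i$, then perform sweep $i$.
\item Insert $P$, forget $L_1$ and $\Pi_2$, insert $L_2$ and $\Pi_3$, then perform sweep $3$.
\item For $i=4,5$: replace $\Pi_{i-1}$ by $\Pi_i$, then perform sweep $i$.
\item Forget $P$, $L_2$ and $\Pi_5$, and insert all missing members.
\end{enumerate}
The only condition on an inserted subspace is that it lie between its two current neighbours. Together these conditions are those defining $Z$, so the final family is $f$.
\end{proof}

\begin{lem}
The variety $f^{-1}(Y)$ is isomorphic to $N$ over $Y$.
\end{lem}

\begin{proof}
For $A\in Y$ and $0\le i\le5$, let $\gamma_i:V\to\CM^{14}$ be the map $\xi\mapsto \xi+A_1\xi+\dots+A_i\xi$. At a point of $f^{-1}(A)$ we have $W_{i5}=\gamma_i(V)\oplus U_{i+1}\oplus\dots\oplus U_5$ by \eqref{eq:flag}. Therefore
\[
W_{ij}\subset W_{i5}\cap W_{0j}=\gamma_i(V)\oplus U_{i+1}\oplus\dots\oplus U_j ,
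\]
with equality for dimension reasons. These subspaces do satisfy the required inclusions, so only the configuration remains to be chosen.

We have $W_{ii}=\gamma_i(V)$ and $W_{i-1,i-1}\cap W_{ii}=\gamma_i(\ker A_i)$. Hence projection to $V$ turns our configuration into a point of $F$ with $A_i(\Pi_i)=0$ for $1\le i\le5$. This defines a morphism $f^{-1}(Y)\to N$ over $Y$. Its inverse applies $\gamma_i$ to $\Pi_i$, and $\gamma_2$ to $P$, $L_1$ and $L_2$. The result is again a configuration, since $\gamma_0=\gamma_1=\gamma_2$ on $L_1$, which is killed by $A_1,A_2$, and $\gamma_2=\gamma_3=\gamma_4=\gamma_5$ on $L_2$, which is killed by $A_3,A_4,A_5$.
\end{proof}

All three hypotheses of Lemma \ref{criterion} hold. By \S\ref{sec:parity}, this completes the proof of Theorem \ref{main}.

\end{document}
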